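\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the rigidity of $\CP^{2k}$ as a Ricci soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kr\"oncke found an obstruction to integrating infinitesimal solitonic deformations of an Einstein metric, and deduced that $\CP^{2k}$ is an isolated Ricci soliton. We give short proofs of both theorems. After a conformal change, a soliton is Einstein up to terms quadratic in its rescaled potential $u$, and $u$ solves $\Delta u+2ue^u=0$. The obstruction is the quadratic term of this scalar equation. No second variation of curvature or entropy is computed, and no structure theory for the moduli space is used.
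\end{abstract}

\section{Introduction}

Let $(M^n,g)$ be a closed connected Einstein manifold with positive Einstein constant, scaled so that $\Ric_g=g$. Operators and norms refer to $g$ unless stated otherwise, and $\Delta=\tr\nabla^2$, which is opposite in sign to \cite{Kr}. Put
\[
E=\{v\in C^\infty(M):\Delta v+2v=0\},\qquad h_v=vg+\nabla^2v,\qquad Lh=\Delta h+2\mathring Rh,
\]
where $\mathring Rh(X,Y)=\sum_i h(R(e_i,X)Y,e_i)$, so that $\mathring Rg=\Ric$. A symmetric $2$-tensor $h$ with $\Div h=0$ and $Lh=0$ is an \emph{infinitesimal solitonic deformation} if $\int\tr h=0$. It is an \emph{infinitesimal Einstein deformation} if $\tr h=0$.

Every Ricci soliton $\tilde g$ on a closed manifold is gradient \cite{Pe}, that is,
\begin{equation}\label{sol}
\Ric_{\tilde g}+\nabla^2_{\tilde g}f=\lambda\tilde g
\end{equation}
for a smooth function $f$ and a constant $\lambda$. We call $h$ \emph{integrable to second order} if there are smooth families $g_t=g+th+O(t^2)$, $f_t$, $\lambda_t$ that solve \eqref{sol} up to $O(t^3)$. This includes the notion used in \cite{Kr}, where $f_t$ and $\lambda_t$ come from the minimizers of Perelman's entropy.

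We prove the two main theorems of \cite{Kr}. Theorem~A is Theorems~1.2 and~5.7 there, and Theorem~B is Theorems~1.3 and~6.1. Fix $\alpha\in(0,\frac12)$.

\begin{theorem}
If $v,w\in E$ and $\int_M v^2w\ne0$, then $h_v$ is not tangent to any $C^1$ curve of Ricci solitons through $g$. It is not even integrable to second order.
\end{theorem}

\begin{theorem}
Let $g$ be the Fubini--Study metric on $\CP^{2k}$, $k\ge1$. Every Ricci soliton sufficiently close to $g$ equals $g$ up to scaling and diffeomorphism. Nevertheless $g$ has nonzero infinitesimal solitonic deformations, and none of them is integrable to second order.
\end{theorem}

In both statements the space of smooth metrics carries the $C^{2,\alpha}$ topology. By Sobolev embedding this covers the $H^s$ topologies, $s\ge[n/2]+3$, used in \cite{Kr}.

\paragraph{Previous proofs.}
Kr\"oncke regards the soliton equation as an equation for the metric alone, using the analytic dependence of the entropy minimizers on the metric. He obtains Theorem~A from the second variations of the Ricci tensor and of the minimizing potential, which he had computed in \cite{Kr2}. For isolation he also uses the theorem of Podest\`a and Spiro \cite{PS} that the solitons in a slice form a finite-dimensional real-analytic set, and he selects a curve in that set.

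Li and Zhang \cite{LZ1} proved rigidity of every $\CP^m$, even in the Gromov--Hausdorff topology. For even $m$ they quote Kr\"oncke's theorem. Sun and Zhu \cite{SZ} and Li and Zhang \cite{LZ2} pass from obstructions to rigidity by Taylor estimates instead of curve selection, but they still use the operator defined by the entropy and its higher variations. The recent treatment of $\CP^{2k}$ in \cite[\S7]{Li} also goes through the second variation. We know of no earlier proof that avoids this computation.

\paragraph{What is new.}
The theorems are Kr\"oncke's; the contribution here is the proof. A conformal change turns \eqref{sol} into the exact system \eqref{ein}--\eqref{sca} below. The equation for the new metric has no term linear in the potential. The metric therefore drops out of the scalar equation at quadratic order, and the whole second-order computation becomes
\[
ue^u=u+u^2+O(u^3).
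\]
The conformal change itself is well known. It is the ``Einstein frame'' of the physics literature, and Z.~Zhang \cite{Zh} used it to obtain Ricci curvature bounds for shrinking solitons. Our last step, projection onto the kernel, is the usual Lyapunov--Schmidt estimate, as in \cite{SZ,LZ2}. We do not treat odd complex dimension.

\paragraph{Standard facts.}
Let $P$ be the linearization of $\gamma\mapsto\Ric_\gamma-\gamma$ at $g$. The first variation of the Ricci tensor \cite[1.174]{Be} gives
\begin{equation}\label{lin}
Ph=-\tfrac12\big(Lh+\nabla^2\tr h\big)\ \text{ if }\Div h=0,
\qquad
P(vg)=-\tfrac{n-2}{2}\nabla^2v\ \text{ if }v\in E.
\end{equation}
For Theorem~B we also use Schauder estimates, Lichnerowicz's bound $\lambda_1(-\Delta)\ge n/(n-1)$, and three classical facts that the earlier proofs use too. For completeness, the appendix proves the first two.
\begin{enumerate}
\item[(F1)] (Ebin \cite{Eb}; for this form see \cite[\S2]{LZ2}.) If $\gamma$ is sufficiently $C^{2,\alpha}$-close to $g$, there is a $C^{3,\alpha}$ diffeomorphism $\psi$ with $\Div(\psi^*\gamma)=0$. Moreover $\psi\to\mathrm{id}$ in $C^{3,\alpha}$ as $\gamma\to g$.
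\item[(F2)] (Koiso \cite{Ko}.) For $m\ge2$, $\CP^m$ has no nonzero infinitesimal Einstein deformation.
\item[(F3)] (\cite[pp.~172--173]{BGM}.) On $\CP^m$, the space $E$ consists of the functions $[z]\mapsto\langle Az,z\rangle/|z|^2$ with $A$ Hermitian and trace-free.
\end{enumerate}
If $n=2$, the elements of $E$ lift to linear functions on the round $S^2$. These are odd, so $\int v^2w=0$ and Theorem~A is vacuous. From now on $n\ge3$.

\section{The change of variables}

In this section operators without a subscript refer to $\tilde g$. For any smooth metric $\tilde g$ and function $f$, set
\[
S=\Ric+\nabla^2f-\tilde g,\qquad H=\Delta f-|df|^2+2f .
\]
The identities $2\Div\Ric=d\tr\Ric$ and $\Div\nabla^2f=d\Delta f+\Ric(\nabla f,\cdot)$ give
\begin{equation}\label{ham}
dH=2\Div S-d\tr S-2S(\nabla f,\cdot).
\end{equation}
Fix $p\in M$. \emph{We always add a constant to $f$ so that $H(p)=0$.} Then $S=0$ implies $H=0$, which is Hamilton's identity \cite{Ha}. Now put
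\[
u=\frac{2f}{n-2},\qquad \gamma=e^{-u}\tilde g .
\]
The conformal change formulas \cite[1.159]{Be} read
\[
\Ric_\gamma=\Ric+\nabla^2f+\frac{df\otimes df+(\Delta f-|df|^2)\,\tilde g}{n-2},
\qquad
\Delta_\gamma u=e^u\big(\Delta u-\langle df,du\rangle\big).
\]
The second one says that
\begin{equation}\label{app}
\Delta_\gamma u+2ue^u=\tfrac{2}{n-2}\,e^uH .
\end{equation}
For a soliton with $\lambda=1$ we have $S=0$ and $H=0$, and so
\begin{gather}
\Ric_\gamma=(1-u)e^u\,\gamma+\tfrac{n-2}{4}\,du\otimes du,\label{ein}\\
\Delta_\gamma u+2ue^u=0.\label{sca}
\end{gather}

\section{Proof of Theorem A}

Suppose that $h_v$ is tangent to a $C^1$ curve of solitons, or that it is integrable to second order. In either case there are $g_t,f_t,\lambda_t$ with
\[
g_t=g+th_v+o(t)\ \text{ in }C^2,\qquad
S_t:=\Ric_{g_t}+\nabla^2_{g_t}f_t-\lambda_tg_t=o(t^2)\ \text{ in }C^1 .
\]
After pulling back by the time-$t$ flow of $-\frac12\nabla v$, we may assume instead that $g_t=(1+tv)g+o(t)$. Put $r_t=f_t-\frac{n-2}{2}tv$. The second formula in \eqref{lin} gives
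\[
\nabla^2_{g_t}r_t=(\lambda_t-1)g_t+o(t)\quad\text{in }C^0 .
\]
Taking the trace and integrating with respect to $g_t$ shows that $\lambda_t=1+o(t)$. Replacing $g_t$ by $\lambda_tg_t$, we may therefore assume $\lambda_t=1$, with the same $S_t$. Define $H_t,u_t,\gamma_t$ as in Section~2.

Now $\nabla^2_{g_t}r_t=o(t)$. Since $dr_t$ vanishes somewhere, also $dr_t=o(t)$. Since $(\Delta+2)v=0$, the normalization $H_t(p)=0$ gives $r_t(p)=o(t)$. Thus $r_t=o(t)$ in $C^2$, and so
\[
u_t=tv+o(t),\qquad \gamma_t=e^{-u_t}g_t=g+o(t)\qquad\text{in }C^2 .
\]
In particular $\Delta_{\gamma_t}u_t=\Delta u_t+o(t^2)$. By \eqref{ham} we have $H_t=o(t^2)$, so \eqref{app} becomes
\[
(\Delta+2)u_t=-2t^2v^2+o(t^2).
\]
The left side is orthogonal to every $w\in E$. Dividing by $t^2$ and letting $t\to0$ gives $\int v^2w=0$. \qed

\section{Proof of Theorem B}

Write $\|\cdot\|$ for the $C^{2,\alpha}$ norm and $\pi$ for the $L^2$ projection onto $E$. Constants $c,C>0$ depend only on $g$ and $\alpha$. We start with the usual estimate behind the rigidity of Einstein metrics (cf.\ \cite[Ch.~12]{Be}).

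\begin{lemma}
If $g$ has no nonzero infinitesimal Einstein deformation, then $\|h\|\le C\|Ph\|_{C^{0,\alpha}}$ whenever $\Div h=0$.
\end{lemma}

\begin{proof}
The operator $L+\nabla^2\tr$ in \eqref{lin} has symbol $h\mapsto|\xi|^2h+(\tr h)\,\xi\otimes\xi$. Taking the trace shows that this is injective for $\xi\neq0$, so the operator is elliptic. By the Schauder estimate and the usual compactness argument, it suffices to show that $\Div h=0$ and $Ph=0$ imply $h=0$. The trace of $Ph=0$ is $(\Delta+1)\tr h=0$, so $\tr h=0$ by Lichnerowicz's bound. Then $Lh=0$, and $h=0$ by hypothesis.
\end{proof}

\begin{proposition}
Suppose that $g$ has no nonzero infinitesimal Einstein deformation, and that $\pi(v^2)\ne0$ for every nonzero $v\in E$. Then every Ricci soliton sufficiently $C^{2,\alpha}$-close to $g$ equals $g$ up to scaling and diffeomorphism.
\end{proposition}

\begin{proof}
Let $\tilde g$ be close to $g$ and satisfy \eqref{sol}. Since $n\lambda$ is the mean scalar curvature of $\tilde g$, the constant $\lambda$ is close to $1$, and we rescale to make it $1$. Then $\nabla^2_{\tilde g}f=\tilde g-\Ric_{\tilde g}$ is small in $C^{0,\alpha}$. As $df$ vanishes somewhere and $H(p)=0$, the norm $\|f\|$ is small. Hence so are $\|u\|$ and $\|\gamma-g\|$.

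Pull back $(\gamma,u)$ by the diffeomorphism of (F1). This preserves smallness and the equations \eqref{ein} and \eqref{sca}, and it makes $h=\gamma-g$ divergence-free. Put $\eps=\|u\|$.

Since $(1-u)e^u=1+O(u^2)$, equation \eqref{ein} gives $\Ric_\gamma-\gamma=O(\eps^2)$ in $C^{0,\alpha}$. Also $\Ric_\gamma-\gamma=Ph+O(\|h\|^2)$ in $C^{0,\alpha}$. The Lemma yields $\|h\|\le C(\eps^2+\|h\|^2)$, and as $h$ is small,
\begin{equation}\label{h}
\|h\|\le C\eps^2 .
\end{equation}
Therefore \eqref{sca} becomes
\begin{equation}\label{u}
(\Delta+2)u=-2u^2+O(\eps^3)\quad\text{in }C^{0,\alpha}.
\end{equation}
Let $v=\pi u$. The Schauder estimate for $\Delta+2$ on $E^\perp$ gives $\|u-v\|\le C\eps^2$, so $u^2=v^2+O(\eps^3)$. Applying $\pi$ to \eqref{u} now gives $\|\pi(v^2)\|\le C\eps^3$. On the other hand $\|\pi(v^2)\|\ge c\|v\|^2$, by the hypothesis and the compactness of the unit sphere of $E$. Thus
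\[
\eps\le\|v\|+\|u-v\|\le C\eps^{3/2}.
\]
As $\eps$ is small, it is zero. Then $h=0$ by \eqref{h}, so $\psi^*\tilde g=g$. Being an isometry between smooth metrics, $\psi$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $M=\CP^{2k}$. The first hypothesis of the Proposition is (F2). For the second we use the parity argument of \cite{Kr}. Let $v\in E$ satisfy $\pi(v^2)=0$. By (F3), after a unitary change of coordinates,
\[
v=\sum_{l=0}^{2k}a_l\frac{|z_l|^2}{|z|^2}\quad\text{with }\sum_l a_l=0,
\qquad\text{and}\qquad w_{ij}=\frac{|z_i|^2-|z_j|^2}{|z|^2}\in E .
\]
Let $z$ be a standard complex Gaussian vector. Then $[z]$ is uniformly distributed on $M$ and independent of $|z|$. The $|z_l|^2$ are independent exponential variables of mean $1$, so the $y_l=|z_l|^2-1$ have mean $0$ and third moment $2$. Hence
\[
0=\frac{\mathbb E|z|^6}{\operatorname{vol}M}\int_Mv^2w_{ij}
=\mathbb E\Big[\Big(\sum_la_ly_l\Big)^2(y_i-y_j)\Big]=2(a_i^2-a_j^2).
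\]
So all the $a_l$ have the same absolute value. Their number is odd and their sum is zero, so $v=0$. The Proposition now shows that $g$ is isolated.

It remains to describe the infinitesimal solitonic deformations. For $v\in E$ we have
\[
\Div h_v=d(\Delta v+2v)=0,\qquad \tr h_v=(n-2)v .
\]
Diffeomorphism invariance gives $P(\nabla^2v)=0$, so the two formulas in \eqref{lin} give $Lh_v=0$. Thus each nonzero $v\in E$ yields a nonzero infinitesimal solitonic deformation $h_v$. Conversely, if $h$ is such a deformation, the trace of $Lh=0$ shows that $v=\tr h/(n-2)$ lies in $E$, and then $h-h_v=0$ by (F2). Since $\pi(v^2)\neq0$ for $v\neq0$, Theorem~A shows that no nonzero $h$ is integrable to second order.
\end{proof}

\appendix
\section{Proofs of (F1) and (F2)}

Both arguments are standard; compare \cite[\S2]{LZ2} and \cite[Ch.~12]{Be}.

\paragraph{(F1).}
Identify vector fields and $1$-forms using $g$, and let $K$ be the space of Killing fields. For small $X\in C^{3,\alpha}\cap K^\perp$ put
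\[
\phi_X(x)=\exp_xX(x),\qquad g_X=\phi_X^*g,\qquad \omega=\Div_{g_X}\gamma\in C^{1,\alpha}.
\]
Since $g$ is smooth, $\omega$ depends smoothly on $(X,\gamma)$. Its $X$-derivative at $(0,g)$ is $X\mapsto-\Div\mathcal L_Xg$, which is elliptic and self-adjoint with kernel $K$. The implicit function theorem gives $X=X(\gamma)$, tending to $0$ as $\gamma\to g$, for which $\omega\in K$.

For $Y\in K$ the field $\phi_X^*Y$ is Killing for $g_X$, so integration by parts gives $\int\omega(\phi_X^*Y)\,dV_{g_X}=0$. This pairing on $K\times K$ is nondegenerate at $X=0$, hence for small $X$. So $\omega=0$, and we take $\psi=\phi_X^{-1}$.

\paragraph{(F2).}
For trace-free $h$ on $\CP^m$, the curvature tensor of the Fubini--Study metric gives
\[
\mathring Rh=\frac{3h(J\cdot,J\cdot)-h}{2(m+1)},\qquad\text{so}\qquad
\langle\mathring Rh,h\rangle\le\frac{|h|^2}{m+1}.
\]
Let $h$ be an infinitesimal Einstein deformation. From $Lh=0$ we get $\int|\nabla h|^2=2\int\langle\mathring Rh,h\rangle$. From $\Div h=0$ and the Ricci identity we get $\int\nabla_ih_{jk}\nabla_jh_{ik}=\int(\langle\mathring Rh,h\rangle-|h|^2)$. Therefore
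\[
0\le\frac13\int|\nabla_ih_{jk}+\nabla_jh_{ki}+\nabla_kh_{ij}|^2
=\int\big(4\langle\mathring Rh,h\rangle-2|h|^2\big)
\le\Big(\frac4{m+1}-2\Big)\int|h|^2 .
\]
For $m\ge2$ this forces $h=0$.

\end{document}
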